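# Relaxation oscillations of the substrate-depletion oscillator: a proof by scalar comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kristiansen and Szmolyan determined when the substrate-depletion oscillator with a steep sigmoid has relaxation oscillations. We prove their theorem using one rescaling, variation of constants and comparison for a scalar differential equation. The proof removes their restriction on the rate constants. It also gives explicit bounds for the thresholds, which establish an inequality that they observed numerically.

## 1. Introduction

Consider

$$\dot x=a(x)y-x,\qquad \dot y=\eta-(\mu+a(x))y,\qquad a(x)=\alpha+\beta\,\phi\Big(\frac{x-1}{\varepsilon}\Big),\tag{1}$$

with $\alpha,\beta,\varepsilon>0$. We assume the following throughout.

**(H)** The function $\phi:\mathbb R\to(0,1)$ is $C^1$ and increasing. For some integer $k\ge1$, its tails $\psi_-(z)=\phi(-z)$ and $\psi_+(z)=1-\phi(z)$ satisfy

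$$z^k\psi_\pm(z)\to\phi_\pm\in(0,\infty),\qquad \psi_\pm'(z)=O(z^{-k-1})\qquad (z\to+\infty).$$

The assumptions of [KS] imply (H). There $\psi_\pm(z)$ is $z^{-k}$ times a smooth function of $1/z$, with $\phi_-=\phi^L(0)$ and $\phi_+=\phi^R(0)$.

Put

$$h=\varepsilon^{k/(k+1)},\qquad \eta=1+h\eta_1,\qquad \mu=h\mu_1,\qquad \mu_1\ge0.$$

A sign $\sigma=\pm$ labels the two sides of the line $x=1$. Set

$$A_-=\alpha,\qquad A_+=\alpha+\beta,\qquad p_\sigma=(1,1/A_\sigma),\qquad D=1/A_--1/A_+>0.$$

The linear system $\dot x=A_\sigma y-x$, $\dot y=1-A_\sigma y$ has a stable node at $p_\sigma$. Let $\Gamma_0^\sigma$ be its forward orbit through $p_{-\sigma}$. The closed curve $\Gamma_0=\Gamma_0^-\cup\Gamma_0^+$ is the singular cycle. We write $d_H$ for Hausdorff distance.

### Previous results

**Theorem A** (Kristiansen–Szmolyan, the main theorem of [KS]). *Let $\alpha<1<\alpha+\beta$. There are numbers $\eta^L_{\mathrm{Het},0}<0<\eta^R_{\mathrm{Het},0}$, depending on $(k,\alpha,\beta,\phi_\pm)$, such that the functions*

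$$\eta^L_{\mathrm{Het}}(\mu_1)=\eta^L_{\mathrm{Het},0}+\frac{\mu_1}{\alpha},\qquad \eta^R_{\mathrm{Het}}(\mu_1)=\eta^R_{\mathrm{Het},0}+\frac{\mu_1}{\alpha+\beta}$$

*have the following properties.*

*(a) There is a unique $\mu_{1*}>0$ such that $\eta^R_{\mathrm{Het}}-\eta^L_{\mathrm{Het}}$ is positive for $\mu_1<\mu_{1*}$, zero at $\mu_{1*}$, and negative for $\mu_1>\mu_{1*}$.*

*(b) Fix $\mu_1\in[0,\mu_{1*})$. If $\eta_1\in(\eta^L_{\mathrm{Het}},\eta^R_{\mathrm{Het}})$, then for small $\varepsilon$ there is an attracting limit cycle $\Gamma_\varepsilon$, and $d_H(\Gamma_\varepsilon,\Gamma_0)\to0$. If $\eta_1\notin[\eta^L_{\mathrm{Het}},\eta^R_{\mathrm{Het}}]$, there is $c>0$ such that for small $\varepsilon$ no limit cycle $\Gamma$ has $d_H(\Gamma,\Gamma_0)<c$.*

*(c) Fix $\mu_1>\mu_{1*}$. There are $c,\varepsilon_0>0$ and a neighbourhood $I$ of $1$ such that for $\varepsilon<\varepsilon_0$ and $\eta\in I$ no limit cycle $\Gamma$ has $d_H(\Gamma,\Gamma_0)<c$.*

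To my knowledge, the proof in [KS] is the only previous one. It blows up the switching line to a cylinder, and then the points $p_\pm$ to spheres, each covered by four charts. The thresholds are the parameter values of heteroclinic connections on the spheres. They are obtained using centre manifolds, Cherkas' theorem, a classification of nullclines and a Melnikov integral. The return map is then assembled from local linearizations. Jelbart, Kristiansen and Wechselberger [JKW] later treated general boundary-equilibrium bifurcations, again by blow-up.

### What is new

The main contribution is a short proof that uses none of these tools and no result of [KS]. It yields a stronger statement. Define

$$\lambda_\sigma=\sigma\Big(\eta_1-\frac{\mu_1}{A_\sigma}\Big),\qquad b_\sigma=\frac{\beta\phi_\sigma}{A_\sigma}.$$

**Theorem B.** *Let $\alpha,\beta>0$ be arbitrary. There are numbers $\lambda_\sigma^*$, depending only on $(k,A_\sigma,b_\sigma)$ and satisfying*

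$$\Big(\frac{kb_\sigma}{1+A_\sigma}\Big)^{1/(k+1)}<\lambda_\sigma^*\le\Big(\frac{kb_\sigma}{\max(1,A_\sigma)}\Big)^{1/(k+1)},\tag{2}$$

*and a constant $c=c(\alpha,\beta)>0$, such that the following holds for each fixed $\mu_1\ge0$.*

*(I) Fix $\eta_1$ with $\lambda_-<\lambda_-^*$ and $\lambda_+<\lambda_+^*$. For small $\varepsilon$, exactly one periodic orbit $\Gamma_\varepsilon$ has $d_H(\Gamma_\varepsilon,\Gamma_0)<c$. It is hyperbolic and attracting, and $d_H(\Gamma_\varepsilon,\Gamma_0)=O(h)$.*

*(II) For every $\kappa>0$ there is $\varepsilon_0>0$ with the following property. If $\varepsilon<\varepsilon_0$, and $\eta\in\mathbb R$ is such that $\lambda_\sigma\ge\lambda_\sigma^*+\kappa$ for at least one $\sigma$, then no periodic orbit $\Gamma$ has $d_H(\Gamma,\Gamma_0)<c$.*

**Theorem B implies Theorem A.** Take

$$\eta^L_{\mathrm{Het},0}=-\lambda_-^*,\qquad \eta^R_{\mathrm{Het},0}=\lambda_+^*,\qquad \mu_{1*}=(\lambda_-^*+\lambda_+^*)/D.$$

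Then $\eta^R_{\mathrm{Het}}-\eta^L_{\mathrm{Het}}=D(\mu_{1*}-\mu_1)$, which gives (a). Moreover,

$$\lambda_--\lambda_-^*=\eta^L_{\mathrm{Het}}-\eta_1,\qquad \lambda_+-\lambda_+^*=\eta_1-\eta^R_{\mathrm{Het}},$$

so (I) and (II) give (b). These two differences add up to $D(\mu_1-\mu_{1*})$ for every $\eta$. Hence (II), with $\kappa=D(\mu_1-\mu_{1*})/2$, gives (c) with $I=\mathbb R$. ∎

Part (b) determines the thresholds uniquely, so ours are those of [KS]. The left side of (2) is the value of $\lambda_\sigma$ at the Hopf bifurcation computed there. Thus (2) proves the orderings $\eta^L_{\mathrm{Het}}<\eta^L_H$ and $\eta^R_H<\eta^R_{\mathrm{Het}}$, which are left unproved in [KS, §5]. As an example, for $k=1$, $\phi_\pm=1/\pi$, $\alpha=1/2$ and $\beta=1$, the bounds give $0.70<\mu_{1*}<0.89$. The numerical value in [KS] is about $0.8$.

### Method and tools

We regard the total mass $x+y$ as a function of $x$. The time derivative of $x+y$ does not contain $\phi$, so the sigmoid occurs only in the denominator of the resulting scalar equation. After rescaling by $h$, this denominator tends to $+\infty$ in and beyond the switching layer. The whole passage past a node and across the switch is therefore a *regular* perturbation problem. It is also monotone in $\eta$, so each threshold can be defined as a supremum.

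The scale $h$ comes from [KS]. The coordinates are of Liénard type. Treating speed as a function of position and comparing it with barriers is a classical device for travelling fronts; see, for example, [HR].

Besides the comparison theorem for scalar equations [Ha, Ch. III], we use three elementary facts.

* **Barriers.** If $f$ is $C^1$ on $[U_0,\rho]$, $f(\rho)\ge0$, and $f'<0$ at every zero of $f$, then $f>0$ on $[U_0,\rho)$.
* **Continuous dependence** [Ha, Ch. II]. Let $F_\varepsilon\to F$ locally uniformly on an open set, all functions being continuous and locally Lipschitz in $W$. Suppose a solution of $W'=F(U,W)$ exists on a compact interval. Then solutions of $W'=F_\varepsilon(U,W)$ whose initial values converge to its initial value exist on that interval for small $\varepsilon$, and converge to it uniformly.
* **Liouville's formula.** For a planar $C^1$ vector field $X$ in coordinates $(u,v)$, a transition map between transversal segments $u=\text{const}$ has derivative $\frac{\dot u(0)}{\dot u(T)}\exp\int_0^T\operatorname{div}X\,dt$, where $T$ is the transit time.

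## 2. A scalar equation

In Sections 2–5 we fix a side $\sigma$ and drop it from the notation. Put $m=\min(1,A)$ and $M=\max(1,A)$, so that $m+M=1+A$ and $mM=A$. Let

$$u=\sigma(x-1),\qquad v=\sigma(y-1/A).$$

The coordinates belonging to the other side are $(-u,D-v)$. Since $\sigma(A-a)=\beta\psi(u/\varepsilon)$, system (1) becomes

$$\dot u=Av-u-hN,\qquad \dot v=-Av+h(\lambda-\mu_1v+N),\qquad N=\frac{\beta y\,\psi(u/\varepsilon)}{h}.\tag{3}$$

The linear part, $\dot u=Av-u$, $\dot v=-Av$, has the solutions

$$\bar u=u_0e^{-t}+Av_0E(t),\qquad \bar v=v_0e^{-At},\qquad E(t)=\int_0^te^{-m(t-s)-Ms}\,ds.\tag{4}$$

The arc $\Gamma_0^\sigma$ corresponds to $(u_0,v_0)=(0,D)$.

Now rescale:

$$U=u/h,\qquad W=A(u+v)/h.$$

Then, exactly,

$$\dot U=-P_\varepsilon(U,W),\qquad \dot W=A(\lambda-U-\mu_1v),\qquad P_\varepsilon=(1+A)U+N-W,\tag{5}$$

where $v=h(W/A-U)$. The speed $P_\varepsilon=-\sigma(ay-x)/h$ does not depend on $\lambda$, and $\partial_WP_\varepsilon=-a/A<0$. In the region $P_\varepsilon>0$, orbits are the graphs of solutions of

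$$W'=\frac{A(U-\lambda+\mu_1v)}{P_\varepsilon(U,W)},\tag{6}$$

traversed towards decreasing $U$. We consider (6) only in this region.

**Lemma 1 (monotonicity).** *Let $\widetilde W$ solve (6) on $[U_0,U_1]$ with parameter $\tilde\lambda$. If $\lambda\le\tilde\lambda$, then any solution $W$ with parameter $\lambda$ and $W(U_1)\le\widetilde W(U_1)$ exists on all of $[U_0,U_1]$, and $P_\varepsilon(U,W)\ge P_\varepsilon(U,\widetilde W)$ there.*

*Proof.* The right side of (6) decreases with $\lambda$, and we integrate to the left. By comparison, $W\le\widetilde W$ as long as $W$ exists, which gives the inequality for $P_\varepsilon$. The denominator in (6) thus stays away from zero. The numerator is affine in $W$, so $W$ extends to the whole interval. ∎

To pass to the limit, define

$$G(U)=\begin{cases}(1+A)U+bU^{-k},&U>0,\\ +\infty,&U\le0.\end{cases}$$

Let $\varepsilon\to0$ and $(U_\varepsilon,W_\varepsilon)\to(U,W)\in\mathbb R^2$. Then $v\to0$ and $y\to1/A$. If $U>0$, then (H) and $\varepsilon^k=h^{k+1}$ give $N\to bU^{-k}$. If $U\le0$, monotonicity of $\psi$ gives $\liminf N\ge br^{-k}$ for every $r>0$, so $N\to+\infty$. In both cases

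$$P_\varepsilon(U_\varepsilon,W_\varepsilon)\to G(U)-W.\tag{7}$$

In particular, this convergence is uniform on compact subsets of $\{U>0\}$. Also, on each compact subset of the open set $\Omega=\{W<G(U)\}$, we have $P_\varepsilon>0$ for small $\varepsilon$, and $1/P_\varepsilon\to1/(G-W)$ uniformly. So (6) converges locally uniformly on $\Omega$ to

$$W'=\frac{A(U-\lambda)}{G(U)-W}.\tag{8}$$

The right side of (8) vanishes for $U\le0$. It is locally Lipschitz throughout $\Omega$, because with $U_+=\max(U,0)$,

$$\frac1{G(U)-W}=\frac{U_+^k}{b+((1+A)U-W)U_+^k}.$$

## 3. The threshold

Along a solution of (8), write $P=G-W$. For $\rho>\max(\lambda,0)$, let $W_{\lambda,\rho}$ be the solution with $P(\rho)=m(\rho-\lambda)$, continued to the left as far as possible. Thus

$$W_{\lambda,\rho}(\rho)=M\rho+m\lambda+b\rho^{-k}.\tag{9}$$

This initial speed corresponds to approaching the node along its weak direction.

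Say that $W_{\lambda,\rho}$ *passes* if it is defined on $[0,\rho]$. In that case it continues as a constant for $U\le0$, and $P\to\infty$ as $U\downarrow0$.

Passing is equivalent to $\inf P>0$. Indeed, if $\inf P>0$, then $W'$ is bounded on bounded intervals, and the solution has a limit in $\Omega$ at any finite endpoint. The converse is clear. Define

$$\lambda^*=\sup\{\lambda:\ W_{\lambda,\rho}\text{ passes for some }\rho\}.$$

**Lemma 2.**

*(i) Along $W_{\lambda,\rho}$ we have $P\ge m(U-\lambda)$.*

*(ii) If $W_{\lambda,\rho}$ passes, then so does $W_{\lambda,\rho'}$ for every $\rho'>\rho$.*

*(iii) The number $\lambda^*$ satisfies (2).*

*Proof.* It suffices to work in $U>0$. With $Q=P-m(U-\lambda)$, equation (8) gives

$$P'=G'(U)-\frac{A(U-\lambda)}P,\qquad Q'=\frac{MQ}{P}-\frac{kb}{U^{k+1}}.$$

(i) We have $Q(\rho)=0$, and $Q'<0$ at every zero of $Q$. Hence $Q\ge0$.

(ii) By (i), $W_{\lambda,\rho'}$ reaches $U=\rho$ with speed at least $m(\rho-\lambda)$. Solutions cannot cross, so from there on its speed is at least that of $W_{\lambda,\rho}$.

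(iii) *Lower bound.* Take $\lambda=(kb/(1+A))^{1/(k+1)}$, the zero of $G'$, and put $\theta=A/G''(\lambda)>0$. Since $G'$ is concave, $G'(U)\le A(U-\lambda)/\theta$. Therefore

$$(P-\theta)'\le g\cdot(P-\theta),\qquad g=\frac{A(U-\lambda)}{\theta P},$$

so $(P-\theta)\exp\int_U^\rho g$ is nonincreasing in $U$. Choose $\rho$ with $m(\rho-\lambda)>\theta$. Then $P>\theta$ to the left of $\rho$, so $W_{\lambda,\rho}$ passes. By continuous dependence it also passes for slightly larger $\lambda$.

*Upper bound.* Let $\lambda\ge(kb/M)^{1/(k+1)}$, and put

$$s=U/\lambda,\qquad q(U)=\frac{m\lambda}{1+s+\dots+s^k}.$$

Then $m(U-\lambda)=(s^{k+1}-1)q$. Wherever $Q=q$, we thus have $P=s^{k+1}q$ and

$$Q'=(M\lambda^{k+1}-kb)U^{-k-1}\ge0>q'.$$

Since $Q(\rho)=0<q(\rho)$, it follows that $Q<q<m\lambda$, so $P<mU$. Hence $P$ cannot tend to infinity as $U\downarrow0$, and no $W_{\lambda,\rho}$ passes. ∎

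## 4. Arrival at the node

In Sections 4 and 5, fix $\lambda$, $\mu_1$ and a compact subset $K$ of the half-plane $\{(u,v):v>0\}$. We first choose $\rho$ large and then $\varepsilon$ small. Constants $C$ are independent of $\rho\ge1$ and of small $\varepsilon$. The symbols $O$ and $o$ refer to $\varepsilon\to0$ with $\rho$ fixed. All estimates are uniform in the initial point. Let $X$ be the vector field of (1).

**Lemma 3.** *Let $\delta>0$. For every large $\rho$ and all small $\varepsilon$, each solution starting in $K\cap\{U\ge\rho\}$ has a first time $T>0$ at which $U=\rho$. Moreover:*

*(i) on $[0,T]$ it is within $O(h)$ of the linear solution (4) with the same initial point;*

*(ii) at time $T$ we have $|W-W_{\lambda,\rho}(\rho)|<\delta$ and $P_\varepsilon\ge1$;*

*(iii) $\exp\int_0^T\operatorname{div}X\,dt=O(h^{3/2})$.*

*Proof.* Since $\mu+a\ge\alpha$, the equation for $y$ gives $|y|,|v|\le C$ for all $t\ge0$. By (H), in the region $U\ge\rho$,

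$$|N|\le C\rho^{-k},\qquad |a-A|\le Ch,\qquad |a'|\le C\rho^{-k-1}.\tag{10}$$

If $U(0)=\rho$, then $\dot u(0)=Av_0+O(h)>0$. So in all cases $U>\rho$ on a maximal interval $(0,T)$.

On this interval, (3) is an exponentially stable linear system with forcing bounded by $Ch$. Variation of constants gives

$$|u-\bar u|+|v-\bar v|\le Ch.$$

This proves (i). Since $\bar u\to0$, it also shows that $T<\infty$ once $\rho>C$.

At time $T$ we have $u=h\rho$ and $\dot u\le0$, so $Av\le h(\rho+N)$. As $u_0>0$ and $v_0\ge\min_Kv>0$, formula (4) yields $e^{-AT}=O(h)$ and $E(T)=O(h)$. In particular, $T\to\infty$. The function $e^{mt}E(t)$ is increasing, and $E(t)\ge te^{-Mt}$. Therefore

$$e^{-mT}=O(h),\qquad e^{-MT}=o(h).\tag{11}$$

For (ii), put $Z=W-MU-m\lambda$. By (5),

$$\dot Z=-MZ+MN-A\mu_1v,\qquad P_\varepsilon=m(U-\lambda)+N-Z.$$

Here $Z(0)=O(1/h)$, $|v|\le C(e^{-At}+h)$ and $M\ge A$. Variation of constants, (10) and (11) give

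$$|Z(T)|\le O(e^{-MT}/h)+C\rho^{-k}+C(Te^{-AT}+h)=C\rho^{-k}+o(1).$$

By (9), at time $T$ we have $W-W_{\lambda,\rho}(\rho)=Z-b\rho^{-k}$. Both claims in (ii) follow for large $\rho$.

Finally, $1+A\ge2m$, so (10) gives

$$\operatorname{div}X=a'y-1-\mu-a\le-\tfrac32m$$

on $[0,T]$, for large $\rho$ and small $\varepsilon$. Now (iii) follows from (11). ∎

## 5. Passing or turning back

**Lemma 4.** *For every large $\rho$ and all small $\varepsilon$, the solutions in Lemma 3 behave as follows after time $T$.*

*(i) If $\lambda<\lambda^*$, they continue to $U=-\rho$ with $\dot U<0$ and $W=O(1)$. Along them, the transition map from $U=\rho$ to $U=-\rho$ has derivative $O(1)$.*

*(ii) If $\lambda>\lambda^*$, none of them continues to $U=0$ with $\dot U<0$ throughout.*

*Proof.* Let $W(U)$ be the solution of (6) that describes the orbit from time $T$ on.

(i) By the definition of $\lambda^*$ and Lemma 2(ii), there is $\tilde\lambda>\lambda$ such that $\overline W=W_{\tilde\lambda,\rho}$ passes for all large $\rho$. Lemma 3 with $\delta=m(\tilde\lambda-\lambda)$, together with (9), gives $W(\rho)<\overline W(\rho)$.

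Let $\widetilde W$ solve (6) with parameter $\tilde\lambda$ and $\widetilde W(\rho)=\overline W(\rho)$. By continuous dependence, $\widetilde W$ exists on $[-\rho,\rho]$ for small $\varepsilon$, and $1/P_\varepsilon=O(1)$ along it. By Lemma 1, the same is true of $W$.

Since $v$ is bounded, (6) gives $W'=O(1)$, so $W=O(1)$. The variational equation of (6) has coefficient

$$\frac{\mu_1h}{P_\varepsilon}+\frac{a\,(U-\lambda+\mu_1v)}{P_\varepsilon^2}=O(1),$$

which bounds the derivative of the transition map. This derivative is the same in the coordinates $W$ and $v$, since $\partial W/\partial v=A/h$ on both sections.

(ii) Choose $\tilde\lambda\in(\lambda^*,\lambda)$, and put

$$\delta=\tfrac12m(\lambda-\tilde\lambda),\qquad \overline W=W_{\tilde\lambda,\rho},\qquad \overline P=G-\overline W.$$

Since $\overline W$ does not pass, there is $U_0\in(0,\rho]$ with $\overline P(U_0)<\delta$. On the graph of $\overline W+\delta$ over $[U_0,\rho]$, (7) gives, uniformly,

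$$P_\varepsilon=\overline P-\delta+o(1),\qquad v=o(1).\tag{12}$$

Suppose that $W$ exists on $[U_0,\rho]$, and let $f=W-\overline W-\delta$. Lemma 3 and (9) give $f(\rho)>0$. At any zero of $f$, equations (6), (8) and (12) give

$$\begin{aligned}
A^{-1}P_\varepsilon\overline P\,f'&=(U-\lambda)\overline P-(U-\tilde\lambda)(\overline P-\delta)+o(1)\\
&=-(\lambda-\tilde\lambda)\overline P+\delta(U-\tilde\lambda)+o(1)\\
&\le-\tfrac12(\lambda-\tilde\lambda)\overline P+o(1)<0.
\end{aligned}$$

The last line uses Lemma 2(i) and $\min_{[U_0,\rho]}\overline P>0$. Hence $f(U_0)>0$. Since $P_\varepsilon$ decreases with $W$, (12) now gives

$$P_\varepsilon(U_0,W(U_0))<\overline P(U_0)-\delta+o(1)<0,$$

a contradiction. ∎

## 6. Proof of Theorem B

The bounds (2) are Lemma 2(iii).

Along $\Gamma_0^\sigma$ we have $v>0$, and $\dot u=Av-u<0$ somewhere. Choose $c=c(\alpha,\beta)>0$ so that, on each side, a closed disc $B_\sigma$ of radius $c$ centred on $\Gamma_0^\sigma$ lies in $\{0<Av<u\}$. Every periodic orbit $\Gamma$ with $d_H(\Gamma,\Gamma_0)<c$ meets both discs. On each side we use Lemmas 3 and 4 with

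$$K=B_\sigma\cup\big([0,1]\times[D/2,2D]\big).$$

### Proof of (I)

Fix $\rho$ large enough for both sides. In the coordinates of side $\sigma$, let

$$J_\sigma=\{u=h\rho,\ D/2\le v\le2D\}.$$

By Lemmas 3 and 4(i), an orbit starting on $J_\sigma$ returns to $u=h\rho$ and then reaches $u=-h\rho$ with $v=O(h)$. In the coordinates of the other side, this endpoint is $(h\rho,D+O(h))$, an interior point of $J_{-\sigma}$. All crossings are transversal, so we obtain a $C^1$ map $J_\sigma\to J_{-\sigma}$.

We have $\dot u(0)=O(1)$, and $|\dot u(T)|\ge h$ by Lemma 3(ii). By Liouville's formula, Lemma 3(iii) and Lemma 4(i), the derivative of this map is

$$O(h^{-1})\cdot O(h^{3/2})\cdot O(1)=O(h^{1/2}).$$

The return map $J_+\to J_+$ therefore has derivative $O(h)$ and is a contraction. Its fixed point gives a hyperbolic attracting limit cycle $\Gamma_\varepsilon$.

The excursion of $\Gamma_\varepsilon$ on side $\sigma$ starts within $O(h)$ of $p_{-\sigma}$. By Lemma 3(i) and (4), it stays within $O(h)$ of the linear solution parametrizing $\Gamma_0^\sigma$ until time $T$. At that time both are within $O(h)$ of $p_\sigma$. The cycle remains so while crossing the strip $|u|\le h\rho$, and the linear solution remains so forever. Hence $d_H(\Gamma_\varepsilon,\Gamma_0)=O(h)$.

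Any periodic orbit with $d_H(\Gamma,\Gamma_0)<c$ meets $B_-$, and so meets $J_+$ by Lemma 4(i). Being closed, it contains the limit of the iterates of the return map. It therefore equals $\Gamma_\varepsilon$.

### Proof of (II)

We first recall a classical fact: *along a periodic orbit of (1), $\dot x$ vanishes only at the minimum and the maximum of $x$.*

Indeed, $\dot x>0$ above the nullcline $y=x/a(x)$, and $\dot x<0$ below it. The orbit crosses this curve transversally, since $\ddot x=a\dot y\ne0$ there. Let $x_0=\min x,\ x_1,\ x_2,\dots$ be the abscissas of successive crossings, so that $x_0\le x_2<x_1$.

Suppose $x_{j+2}$ lies strictly between $x_j$ and $x_{j+1}$. The arc leaving $x_{j+2}$ enters the region bounded by the nullcline and the arc from $x_j$ to $x_{j+1}$. By uniqueness it cannot meet the latter arc, so $x_{j+3}$ lies strictly between $x_{j+1}$ and $x_{j+2}$. If $x_2>x_0$, induction shows that the orbit never returns to $x_0$. Thus $x_2=x_0$, which proves the fact.

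Now choose $\rho$, and then $\varepsilon_0$, so that on both sides, for $\varepsilon<\varepsilon_0$:

* Lemma 4(ii) holds for the fixed parameter $\lambda=\lambda_\sigma^*+\kappa$;
* $U>\rho$ and $\dot u<0$ on $B_\sigma$.

The second condition can be met because $Av-u<0$ on $B_\sigma$ and $hN\to0$ uniformly there. It does not involve $\eta$.

Let $\varepsilon<\varepsilon_0$ and $\lambda_\sigma\ge\lambda_\sigma^*+\kappa$. Suppose that a periodic orbit has $d_H(\Gamma,\Gamma_0)<c$. It contains a point $\xi\in B_\sigma$, where $\dot u<0$. It also meets $B_{-\sigma}$, so $\min_\Gamma u<0$. By the fact above, it runs from $\xi$ to $u=0$ with $\dot u<0$ throughout.

By Lemma 1, so does the solution starting at $\xi$ with the parameter $\lambda_\sigma^*+\kappa\le\lambda_\sigma$. This contradicts Lemma 4(ii). ∎
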